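\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{crl}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rque}[lem]{Remark}
\newtheorem{exe}[lem]{Example}
\numberwithin{equation}{section}

\newcommand\ot{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dim}{Dim}

\title[Fusion rules of free wreath products with amalgamation]{The fusion rules of free wreath products with amalgamation, in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the simple comodules and the fusion rules of the amalgamated free wreath product $A\wr_{*,F}H$ over any algebraically closed field. Here $H$ is any Hopf algebra coacting on a finite dimensional semisimple algebra, and $A$ is any Hopf algebra which is faithfully flat over the amalgam $F$. This covers all generalized free wreath products with amalgamation of compact quantum groups. For $S_N^+$, $N\ge4$, we obtain a closed rule which extends Lemeux's theorem to every cosemisimple $A$, every amalgam and every characteristic. We also show that flatness cannot be omitted, and that the fusion rules of $A$ and $F$ are not sufficient data.
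\end{abstract}

\maketitle

\section*{Introduction}

Bichon \cite{Bic04} defined the free wreath product $\mathbb G\wr_*S_N^+$ in order to describe the quantum symmetries of $N$ disjoint copies of a graph. For $N\ge4$, its fusion rules were computed by Banica and Vergnioux \cite{BV09} when $\mathbb G$ is dual to a cyclic group, and by Lemeux \cite{Lem14} when $\mathbb G$ is dual to any discrete group $\Gamma$. The irreducible corepresentations $\omega(x)$ are then indexed by the words over $\Gamma$, and
\begin{equation}\label{lemeux}
\omega(x)\ot\omega(y)=\bigoplus_{x=u,t\,;\ y=\bar t,v}\omega(u,v)\ \oplus\bigoplus_{\substack{x=u,t\,;\ y=\bar t,v\\ u,v\neq\emptyset}}\omega(u.v),
\end{equation}
where $u.v$ is obtained by multiplying the last letter of $u$ with the first letter of $v$.

Lemeux and Tarrago \cite{LT16} extended this to compact matrix quantum groups $\mathbb G$ of Kac type. Fima and Pittau \cite{FP16} allowed any $\mathbb G$ and replaced $S_N^+$ by a quantum automorphism group. For other acting quantum groups of Kac type, Tarrago and Wahl \cite{TW18} identified the construction with the Bisch--Jones free product of planar algebras, and Valvekens \cite{Val20} deduced a Morita equivalence with a free product of tensor categories. Recently Qiu \cite{Qiu26} described the intertwiners when the dual of a finite group acts on its group algebra.

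These works share two restrictions. The first is the absence of amalgamation. Freslon \cite{Fre21} defined free wreath products amalgamated over a dual quantum subgroup $\mathbb F$ of $\mathbb G$. Fima and Troupel \cite{FT25} then defined $\mathbb G\wr_{*,\beta,\mathbb F}\mathbb H$ for any action $\beta$ of a compact quantum group $\mathbb H$ on a finite dimensional $C^*$-algebra $B$. To our knowledge, fusion rules with an amalgam have only been computed for $\mathbb G=\widehat\Gamma$ and $\mathbb H=S_N^+$, by Freslon \cite{Fre18}. The difficulty in general is that reduced products of irreducibles cease to be irreducible. The second restriction is semisimplicity. The construction makes sense for Hopf algebras over any field, but counting intertwiners no longer detects the simple comodules there.

We remove both restrictions. Let $F\subset A$ and $H$ be the Hopf algebras playing the roles of $\mathbb F,\mathbb G,\mathbb H$. Let $A^{[n]}$ be the coalgebra $A\ot_F\dots\ot_FA$ with $n$ factors, and $A^{[0]}=F$.
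\begin{enumerate}
\item[$\bullet$] If $A$ is faithfully flat over $F$, the simple comodules of $A\wr_{*,F}H$ are indexed by reduced words $(d_0,\dots,d_n;\xi)$. The $d_i$ are simple $H$-equivariant modules or bimodules over $B$, and $\xi$ is a simple $A^{[n]}$-comodule. Three rewriting rules give all the fusion rules (Theorem \ref{main}). For compact quantum groups no hypothesis is left.
\item[$\bullet$] For $S_N^+$ with $N\ge4$ and cosemisimple $A$, the index set is $\bigsqcup_{n\ge0}\Irr(A^{[n]})$, and \eqref{lemeux} has a closed generalization. This holds in every characteristic (Theorem \ref{SN}).
\item[$\bullet$] The coalgebras $A^{[n]}$ cannot be replaced by the fusion rules of $A$ and $F$ (Proposition \ref{notenough}), and Theorem \ref{main} fails without flatness (Example \ref{notflat}).
\end{enumerate}

The idea of using bimodules as letters comes from \cite{TW18,Val20}. Instead of Tannaka--Krein duality, we use a presentation of a matrix algebra over the wreath product as one amalgamated free product. This is a variant of the block decomposition of \cite{FT25}. Simplicity then follows from the linear independence of coefficients, as in the treatment of free products by Wang \cite{Wan95} and by Bichon and Riche \cite{BR16}.

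We leave one numerical question open. Our closed formula for the dimensions of the simple comodules in the case of $S_N^+$ does not cover the characteristics dividing $N$.

Section 1 contains the definitions and the facts we need about bimodules and free products. Section 2 establishes the fusion rules and the dimension formula. Section 3 applies them to compact groups and gives the two counterexamples.

\section{Preliminaries}

\subsection{Hopf algebras and representation theory}

The field $k$ is algebraically closed, of any characteristic. Comodules are finite dimensional right comodules, with coaction $\delta(x)=x_{(0)}\ot x_{(1)}$. For a coalgebra $C$, we write $\Irr(C)$ for the set of classes of simple comodules. The coefficient map of a comodule $X$ is $X^*\ot X\to C$, $\phi\ot x\mapsto\phi(x_{(0)})x_{(1)}$. The following facts are standard.
\begin{enumerate}
\item[(C1)] Non-zero comodules $X_i$ are simple and pairwise non-isomorphic if and only if $\bigoplus X_i^*\ot X_i\to C$ is injective.
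\item[(C2)] A non-zero subcoalgebra contains a simple one. A simple subcoalgebra of a sum of subcoalgebras lies in one of them.
\item[(C3)] If the coefficients of a family of comodules span $C$, then every comodule is a subquotient of a finite direct sum of members of the family.
\end{enumerate}
By the \emph{fusion rules} of a Hopf algebra we mean the multiplicities $[X\ot Y:Z]$ of composition factors. We write $[X]$ for the class of $X$ in the Grothendieck ring. In the cosemisimple case, equalities in this ring are direct sum decompositions. Recall from \cite{DK94} that the algebras $\Pol(\mathbb G)$ of compact quantum groups are the Hopf $*$-algebras generated by coefficients of unitary corepresentations, and that they are cosemisimple.

\begin{nota}\label{data}
We fix the following data.
\begin{enumerate}
\item[$\bullet$] A Hopf algebra $A$ and a Hopf subalgebra $F$ such that $A$ is a faithfully flat right $F$-module. Equivalently, $\bar A=A/F$ is a flat right $F$-module.
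\item[$\bullet$] A Hopf algebra $H$, a finite dimensional semisimple algebra $B\ne0$, and a coaction $\beta:B\to B\ot H$ which is a unital algebra map.
\end{enumerate}
In the \emph{compact case}, $k=\mathbb C$, $A=\Pol(\mathbb G)$, $F=\Pol(\mathbb F)$ is a Hopf $*$-subalgebra, $H=\Pol(\mathbb H)$, $B$ is a $C^*$-algebra, and $\beta$ is a $*$-homomorphism preserving a faithful state $\psi$.
\end{nota}

Flatness is trivial if $F=k$. By \cite{Chi14}, a cosemisimple Hopf algebra is faithfully flat over all its Hopf subalgebras, so flatness is automatic in the compact case.

\subsection{Hopf bimodules}

Let $B_1,B_2$ each stand for $k$ or $B$, the coaction on $k$ being trivial. A \emph{Hopf bimodule of type} $(B_1,B_2)$ is an $H$-comodule $d$ which is a $B_1$-$B_2$-bimodule with $\delta(bxb')=\beta(b)\delta(x)\beta(b')$. Tensor products over $k$ or $B$ of Hopf bimodules of matching types are Hopf bimodules. These products are exact, because $B$ is semisimple.

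Let $(1_s)_s$ be the minimal elements among the non-zero central idempotents $e\in B$ with $\beta(e)=e\ot1$. We call the indices $s$ \emph{colours}, and we call the Hopf bimodules $B_s=1_sB$ \emph{trivial}. Multiplication by $1_s$ is a morphism. Hence on each side where $B$ acts on a simple Hopf bimodule, exactly one $1_s$ acts as the identity. This defines its left and right colours.

\begin{lem}\label{colours}
The $B_s$ are simple. A product $d_0\ot_B\dots\ot_Bd_n$ of simple Hopf bimodules is non-zero if and only if the right colour of $d_{i-1}$ is the left colour of $d_i$ for all $i$.
\end{lem}

\begin{proof}
For any comodule $X$, the map $x\ot h\mapsto\delta(x)(1\ot h)$ is a bijection of $X\ot H$, with inverse $x\ot h\mapsto x_{(0)}\ot S(x_{(1)})h$. Let $e$ be a central idempotent such that $eB$ is a subcomodule. Then $e\ot1\in\beta(e)(B\ot H)$ and $\beta(e)\in eB\ot H$, so $e\ot 1=\beta(e)(e\ot1)=\beta(e)$. This gives the first claim.

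The left annihilator of a Hopf bimodule $d$ is an ideal. It is a subcomodule since $d\ot H=\delta(d)(1\ot H)$. So a simple $d$ of left colour $s$ is faithful over $B_s$, and contains every simple left $B_s$-module. The second claim follows by induction on $n$.
\end{proof}

For $d$ of type $(B_1,B_2)$, let $d^\vee$ be the space of left $B_1$-linear maps $d\to B_1$. Composition with the sum $\tau$ of the matrix traces of $B_1$ identifies $d^\vee$ with $d^*$. We view $\Hom(B_2,B_1)\ot H$ as the space of right $H$-linear maps $B_2\ot H\to B_1\ot H$, and we define the \emph{coefficient map}
\[
c:d^\vee\ot d\to\Hom(B_2,B_1)\ot H,\qquad c(\phi,x)z=(\phi\ot\id)(\delta(x)z).
\]
For Hopf bimodules $d,d'$ of matching types, the definition gives
\begin{equation}\label{mult}
c(\phi,x)c(\phi',x')=c(\phi\phi',x\ot x'),\quad\text{where }(\phi\phi')(y\ot y')=\phi(y\,\phi'(y')).
\end{equation}
For $d=B$, the space $B^\vee=B^{op}$ consists of the right multiplications. Thus $c$ is an algebra map from $B^{op}\ot B$ to
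\[
D=\End(B)\ot H .
\]
Its image $E$ is semisimple. It is generated by the right multiplications by $B\ot1$ and the left multiplications by $\beta(B)$. We put $\bar D=D/E$. By \eqref{mult}, every coefficient map is $B^{op}\ot B$-linear on each side where $B$ acts. Moreover, the product in \eqref{mult} induces an isomorphism
\begin{equation}\label{tens}
(d^\vee\ot d)\ot_{B^{op}\ot B}(d'^\vee\ot d')\simeq(d\ot_Bd')^\vee\ot(d\ot_Bd').
\end{equation}
Indeed, $d^\vee\ot_{B^{op}}d'^\vee\to(d\ot_Bd')^\vee$ is bijective when $d'=B$, hence whenever $d'$ is a finitely generated projective left module.

\begin{lem}\label{indep}
If the $d_i$ are pairwise non-isomorphic simple Hopf bimodules of the same type, then $c$ is injective on $\bigoplus d_i^\vee\ot d_i$. Conversely, if $d\ne0$ and $c$ is injective on $d^\vee\ot d$, then $d$ is simple.
\end{lem}

\begin{proof}
We may assume that the family is finite. For $\chi\in H^*$ put $\chi\cdot x=x_{(0)}\chi(x_{(1)})$. By the Hopf bimodule identity, the operators $x\mapsto b(\chi\cdot x)b'$ on $\bigoplus d_i$ span an algebra. The $d_i$ are pairwise non-isomorphic simple modules over it, so it equals $\prod\End(d_i)$ by the density theorem. Now
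\[
\tau\phi\big(b(\chi\cdot x)b'\big)=(\tau\ot\chi)\big((b\ot1)\,c(\phi,x)(b'\ot1)\big).
\]
So an element of $\ker c$ defines the zero functional on $\prod\End(d_i)$, and is zero. Conversely, if $x$ lies in a subobject on which $\phi$ vanishes, then $c(\phi,x)=0$.
\end{proof}

\subsection{Free (wreath) products with amalgamation}

The next lemma goes back to Cohn \cite{Coh59}. We include a proof of the form that we use.

\begin{lem}\label{cohn}
Let $C,C'$ be algebras with a common subalgebra $K$, such that $\bar C=C/K$ and $\bar C'=C'/K$ are flat right $K$-modules. Let $P=C*_KC'$, and let $P_n$ be the span of $C(C'C)^n$. Then $P_0\simeq C$, and for $n\ge1$ multiplication induces an isomorphism
\[
C\ot_K\bar C'\ot_K\bar C\ot_K\dots\ot_K\bar C'\ot_KC\to P_n/P_{n-1},
\]
with $n$ factors $\bar C'$.
\end{lem}

\begin{proof}
Put $C_j=C$ for odd $j$ and $C_j=C'$ for even $j$. We construct left $K$-modules $0=Q_0\subset Q_1=C\subset Q_2\subset\cdots$ such that $Q_j$ is a $C_j$-module with submodule $Q_{j-2}$. Define $Q_{j+1}$ as the pushout of
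\[
C_{j+1}\ot_KQ_j\leftarrow C_{j+1}\ot_KQ_{j-1}\to Q_{j-1}.
\]
The left arrow is injective since $C_{j+1}$ is flat. This gives an exact sequence
\[
0\to Q_{j-1}\to Q_{j+1}\to C_{j+1}\ot_K(Q_j/Q_{j-1})\to0.
\]
The map $Q_j\to Q_{j+1}$, $x\mapsto1\ot x$, is the identity on $Q_{j-1}$. It is injective modulo $Q_{j-1}$ since $\bar C_{j+1}$ is flat. Hence $Q_j\subset Q_{j+1}$ and $Q_{j+1}/Q_j\simeq\bar C_{j+1}\ot_K(Q_j/Q_{j-1})$.

The union of the $Q_j$ is a $P$-module containing $C$, so $C$ embeds in $P$. The map in the statement is well defined and onto. Its composition with $P_n/P_{n-1}\to Q_{2n+1}/Q_{2n-1}$, $y\mapsto y\cdot1$, is the isomorphism given by the construction. So it is injective.
\end{proof}

\begin{defi}
The \emph{free wreath product} $W=A\wr_{*,F}H$ is the universal algebra with unital algebra maps $H\ot F\to W$ and $\rho:A\to B\ot W$ such that
\[
\rho(f)=1\ot f,\qquad\rho(a)\beta(b)=\beta(b)\rho(a)\qquad(f\in F,\ a\in A,\ b\in B).
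\]
\end{defi}

This is the algebraic form of the definition in \cite{FT25}.

\begin{exe}\label{exSN}
Let $\mathcal O(S_N^+)$ be the Hopf algebra with generators $v_{ij}$, $1\le i,j\le N$, and relations
\begin{equation}\label{magic}
v_{ij}v_{il}=\delta_{jl}v_{ij},\qquad v_{ji}v_{li}=\delta_{jl}v_{ji},\qquad\sum_lv_{il}=1=\sum_lv_{li}.
\end{equation}
It coacts on $B=k^N$ by $\beta(e_j)=\sum_ie_i\ot v_{ij}$. Write $\rho(a)=\sum_ie_i\ot\nu_i(a)$. Then $W$ is generated by $\mathcal O(S_N^+)$ and $N$ copies $\nu_i(A)$ of $A$, identified along $F$, with $[\nu_i(a),v_{ij}]=0$. This is the construction of \cite{Fre21}, and that of \cite{Bic04} if $F=k$.
\end{exe}

\begin{prp}\label{hopf}
$W$ is a Hopf algebra, for which $H\ot F\to W$ is a Hopf algebra map and
\[
(\id\ot\Delta)\rho(a)=\rho(a_{(1)})_{12}\,(\beta\ot\id)\rho(a_{(2)}).
\]
For every $A$-comodule $V$, the bimodule $V\ot B$ is a Hopf bimodule over $W$, with coaction $v\ot b\mapsto v_{(0)}\ot\rho(v_{(1)})\beta(b)$. In the compact case, $W=\Pol(\mathbb G\wr_{*,\beta,\mathbb F}\mathbb H)$.
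\end{prp}

\begin{proof}
Since $\rho(A)_{12}$ commutes with $(\beta\ot\id)(B\ot W)$, the formula respects the defining relations and defines $\Delta$. The counit is defined by $(\id\ot\varepsilon)\rho(a)=\varepsilon(a)1$. Let $u\in\End(B)\ot W$ be the invertible map $b\ot w\mapsto\beta(b)(1\ot w)$. Let $\rho(a)$ act on $B\ot W$ by left multiplication, and put $M(a)=\rho(a)u$. Then
\[
(\id\ot\Delta)M(a)=M(a_{(1)})_{12}M(a_{(2)})_{13},\qquad(\id\ot\varepsilon)M(a)=\varepsilon(a)1 .
\]
The entries of the $M(a)$ together with $H$ generate $W$. So $W$ is a bialgebra and $V\ot B$ is a comodule. It is a Hopf bimodule because $\rho(A)$ commutes with $\beta(B)$.

Let $\circ$ be the product of $B\ot W^{op}$. For $y=\sum b\ot w$ we have
\[
u(y\circ y')=\sum\beta(b)\,u(y')\,(1\ot w).
\]
This equals $u(y')u(y)$ if $u(y')$ commutes with $\beta(B)$, and $u(y)u(y')$ if $u(y')\in B\ot1$. Hence $\rho'(a)=u^{-1}(\rho(Sa))$ is multiplicative for $\circ$, and it commutes for $\circ$ with $u^{-1}(b\ot1)=(\id\ot S)\beta(b)$. Also $\rho'(f)=1\ot Sf$. So the antipode of $H\ot F$ extends to $S:W\to W^{op}$ with $(\id\ot S)\rho=\rho'$. The same computation shows that $(\id\ot S)M(a)$ is the operator $u^{-1}\rho(Sa)$. The antipode axioms follow on generators, hence on $W$.

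In the compact case $W$ is a Hopf $*$-algebra for which $\rho$ is a $*$-homomorphism. If $V$ has a unitary matrix $(a_{ij})$, then $V\ot L^2(B,\psi)$ has the unitary matrix $(\rho(a_{ij}))(1\ot u)$. So $W$ is generated by coefficients of unitary corepresentations. Its enveloping $C^*$-algebra is the universal one of \cite{FT25}.
\end{proof}

\section{Fusion rules for $A\wr_{*,F}H$}

\subsection{The coalgebras $A^{[n]}$ and their intertwiner spaces}

The space $A^{[n]}=A\ot_F\dots\ot_FA$ is a quotient coalgebra of $A^{\ot n}$, and $A^{[0]}=F$. We use three kinds of coalgebra maps:
\begin{enumerate}
\item[$\bullet$] the concatenation $A^{[n]}\ot A^{[m]}\to A^{[n]}\ot_FA^{[m]}=A^{[n+m]}$;
\item[$\bullet$] $\mu_i:A^{[n]}\to A^{[n-1]}$, $1\le i<n$, which multiplies the legs $i$ and $i+1$;
\item[$\bullet$] $\iota_i:A^{[n-1]}\to A^{[n]}$, $1\le i\le n$, which inserts $1$ as the leg $i$.
\end{enumerate}
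For $n=1$, $\iota_1$ is the inclusion $F\subset A$. For $n\ge2$, each $\iota_i$ has a left inverse $\mu_j$. So all the $\iota_i$ are injective. We write $\xi\boxtimes\eta$, $\mu_i\xi$ and $\iota_i\xi$ for the comodules obtained by composing coactions with these maps. A simple $A^{[n]}$-comodule is \emph{degenerate} if it has the form $\iota_i\xi$ for some $i$. For $n=0$, none is degenerate.

By (C3), for $n\ge1$ each simple $A^{[n]}$-comodule occurs in some $x_1\boxtimes\dots\boxtimes x_n$ with $x_j\in\Irr(A)$. The intertwiners between such products can be computed inside $A$.

\begin{prp}\label{intertw}
Let $x_j,y_j$, $1\le j\le n$, be $A$-comodules. Let $X_j,Y_j$ be their matrices, acting on the leg $j$ of $\bigotimes x_j$ and $\bigotimes y_j$. For a linear map $T:\bigotimes x_j\to\bigotimes y_j$, put $T_0=T\ot1$ and $T_j=Y_j^{-1}T_{j-1}X_j$. Then $T$ is a morphism of $A^{[n]}$-comodules if and only if all the $T_j$ have entries in $F$ and $T_n=T_0$.

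In the compact case, $A^{[n]}$ is cosemisimple.
\end{prp}

\begin{proof}
Let $(E_j)$ be the matrix identity
\[
T_{j-1}X_j\ot_FX_{j+1}\ot_F\dots\ot_FX_n=Y_j\ot_F\dots\ot_FY_nT_0 .
\]
Then $(E_1)$ says that $T$ is a morphism, and $(E_n)$ says that $T_n=T_0$. For $j<n$, the identity $(E_j)$ is equivalent to
\[
T_j\ot_FX_{j+1}\ot_F\dots\ot_FX_n=1\ot_FY_{j+1}\ot_F\dots\ot_FY_nT_0.
\]
If $T_j$ has entries in $F$, this is equivalent to $(E_{j+1})$. Conversely, assume that it holds. Multiply the last $n-j$ legs together, and then multiply on the right by $(X_{j+1}\cdots X_n)^{-1}$. We get $T_j\ot_F1=1\ot_FT'$ for some matrix $T'$, and applying $\mu_1$ gives $T'=T_j$. By flatness $\bar A\to A\ot_F\bar A$ is injective, so $T_j$ has entries in $F$.

In the compact case, $a\mapsto S(a)^*$ is antilinear, multiplicative and preserves $F$. So it acts legwise on $A^{[n]}$. For unitary $x_j$, it transposes the matrix of $x_1\boxtimes\dots\boxtimes x_n$. Hence the dual of $A^{[n]}$ acts on this comodule through a $*$-algebra of operators, and the comodule is semisimple. We conclude by (C3).
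\end{proof}

In the compact case, the decomposition of $x_1\boxtimes\dots\boxtimes x_n$ is thus a problem of finite dimensional linear algebra. Closed answers are given in Example \ref{groups} and Corollary \ref{classical}.

\subsection{A normal form}

\begin{prp}\label{normal}
There is an exhaustive filtration $W_0\subset W_1\subset\cdots$ of $W$ with $W_0\simeq H\ot F$, such that for $n\ge1$ the formula
\[
(y_0\ot\dots\ot y_n)\ot(a_1\ot\dots\ot a_n)\mapsto y_0\rho(a_1)y_1\cdots\rho(a_n)y_n
\]
defines an isomorphism
\[
\Big((B^*\ot H)\ot_E\bar D^{\ot_E(n-1)}\ot_E(B\ot H)\Big)\ot\bar A^{\ot_Fn}\to W_n/W_{n-1}.
\]
\end{prp}

\begin{proof}
We first show that
\begin{equation}\label{afp}
P:=(D\ot F)*_{E\ot F}(E\ot A)\simeq\End(B)\ot W.
\end{equation}
The operators $\rho(a)$ commute with $E$, which gives a map from left to right. Conversely, $P$ contains the matrix algebra $\End(B)$ unitally. So $P=\End(B)\ot W'$, where $W'$ is its commutant, and $H\ot F$ maps to $W'$. The image of $1\ot A$ commutes with the right multiplications by $B$, so it lies in $B\ot W'$, acting by left multiplication. It also commutes with $\beta(B)$. The universal property gives a map $W\to W'$, and the two maps are mutually inverse on generators.

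Now apply Lemma \ref{cohn} with $K=E\ot F$. The module $\bar C=\bar D\ot F$ is flat since $E$ is semisimple, and $\bar C'=E\ot\bar A$ is flat by hypothesis. We obtain $P_0\simeq D\ot F$ and
\[
P_n/P_{n-1}\simeq\big(D\ot_E\bar D^{\ot_E(n-1)}\ot_ED\big)\ot\bar A^{\ot_Fn}.
\]
Each $P_n$ is an $\End(B)$-subbimodule, so it has the form $\End(B)\ot W_n$. Applying $B^*\ot_{\End(B)}-\ot_{\End(B)}B$ finishes the proof.
\end{proof}

\subsection{Simple comodules and fusion rules}

\begin{defi}
A \emph{word} of length $n\ge0$ is a tuple $w=(d_0,\dots,d_n;\xi)$. Here $\xi$ is an $A^{[n]}$-comodule, and the $d_i$ are Hopf bimodules of types $(k,B),(B,B),\dots,(B,B),(B,k)$. If $n=0$, then $d_0$ has type $(k,k)$. The word is \emph{reduced} if
\begin{enumerate}
\item the $d_i$ are simple and their adjacent colours agree;
\item $d_1,\dots,d_{n-1}$ are non-trivial;
\item $\xi$ is simple and non-degenerate.
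\end{enumerate}
Words are considered up to isomorphism of their entries.
\end{defi}

Put $\mathbf d=d_0\ot_B\dots\ot_Bd_n$, and define $\theta:\mathbf d\ot A^{[n]}\to\mathbf d\ot W$ by
\[
\theta(x_0\ot\dots\ot x_n,\ a_1\ot\dots\ot a_n)=\delta(x_0)\rho(a_1)\delta(x_1)\cdots\rho(a_n)\delta(x_n).
\]
On the right, the first legs are tensored over $B$ and the second legs are multiplied in $W$. The formula is balanced over $B$ because $\rho(A)$ commutes with $\beta(B)$. It is balanced over $F$ because $F$ commutes with $H$. For $n=0$ we put $\theta(x,f)=\delta(x)(1\ot f)$. Let $r(w)$ be the space $\xi\ot\mathbf d$ with the map
\[
\zeta\ot x\mapsto\zeta_{(0)}\ot\theta(x,\zeta_{(1)}).
\]

\begin{lem}\label{rules}
$r(w)$ is a $W$-comodule, and it is an exact functor of each entry of $w$. Moreover,
\begin{align}
r(d_0,\dots,d_n;\xi)\ot r(d'_0,\dots,d'_m;\eta)&\simeq r(d_0,\dots,d_n\ot d'_0,\dots,d'_m;\xi\boxtimes\eta),\tag{R1}\\
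r(\dots,d_{i-1},B_s,d_{i+1},\dots;\xi)&\simeq r(\dots,d_{i-1}1_s,d_{i+1},\dots;\mu_i\xi),\tag{R2}\\
r(\dots,d_{i-1},d_i,\dots;\iota_i\xi)&\simeq r(\dots,d_{i-1}\ot_Bd_i,\dots;\xi).\tag{R3}
\end{align}
\end{lem}

\begin{proof}
Functoriality and exactness are clear, and so is the comodule property for $n=0$. If $\xi=V_1\boxtimes\dots\boxtimes V_n$, then
\[
r(w)=d_0\ot_B(V_1\ot B)\ot_Bd_1\ot_B\dots\ot_B(V_n\ot B)\ot_Bd_n,
\]
which is a comodule by Proposition \ref{hopf}. The comodule axioms pass to direct sums and subquotients, so they hold for every $\xi$ by (C3).

The three isomorphisms are the canonical ones on the underlying spaces. For (R1) this is the definition of $\theta$. For (R2) use $\rho(a_i)\beta(1_s)\rho(a_{i+1})=\beta(1_s)\rho(a_ia_{i+1})$. For (R3) use $\rho(f)=1\ot f$.
\end{proof}

\begin{thm}\label{main}
For all data as in Notation \ref{data}, the map $w\mapsto r(w)$ is a bijection from the set of reduced words onto $\Irr(A\wr_{*,F}H)$. For reduced words $w=(d_0,\dots,d_n;\xi)$ and $w'=(d'_0,\dots,d'_m;\eta)$,
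\[
[r(w)][r(w')]=\sum_{d,\zeta\ \mathrm{simple}}[d_n\ot d'_0:d]\,[\xi\boxtimes\eta:\zeta]\ [r(d_0,\dots,d_{n-1},d,d'_1,\dots,d'_m;\zeta)].
\]
A non-reduced term is rewritten by \emph{(R2)} or \emph{(R3)}, and its entries are again replaced by their composition factors. After at most $n+m$ rounds, all non-zero terms are reduced.

In particular, this gives the irreducible corepresentations and the fusion rules of every compact quantum group $\mathbb G\wr_{*,\beta,\mathbb F}\mathbb H$.
\end{thm}

\begin{proof}
\underline{Step 1:} Fix $n\ge1$. We show that the coefficient map
\begin{equation}\label{inj}
\bigoplus_wr(w)^*\ot r(w)\to W_n/W_{n-1}
\end{equation}
is injective, where $w$ runs over the reduced words of length $n$.

Take $\phi_i\in d_i^\vee$, $x_i\in d_i$, $\ell\in\xi^*$ and $\zeta\in\xi$, and write $\ell(\zeta_{(0)})\zeta_{(1)}=\sum a_1\ot\dots\ot a_n$. The coefficient of $r(w)$ at $\ell\ot\phi_0\cdots\phi_n$ and $\zeta\ot x_0\ot\dots\ot x_n$ is
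\[
\sum c(\phi_0,x_0)\,\rho(a_1)\,c(\phi_1,x_1)\cdots\rho(a_n)\,c(\phi_n,x_n)\in W_n .
\]
Words whose colours do not agree contribute the zero space. So by \eqref{tens} and Proposition \ref{normal}, the map \eqref{inj} is a tensor product of coefficient maps. Its first $n+1$ factors are tensored over $B^{op}\ot B$, and are
\[
\bigoplus_{d_0}d_0^\vee\ot d_0\to B^*\ot H,\qquad\bigoplus_{d\text{ non-trivial}}d^\vee\ot d\to\bar D,\qquad\bigoplus_{d_n}d_n^\vee\ot d_n\to B\ot H,
\]
the middle one being repeated $n-1$ times. The last factor is tensored over $k$, and is
\[
\bigoplus_{\xi\text{ non-degenerate}}\xi^*\ot\xi\to\bar A^{\ot_Fn}.
\]
All these sums are over simple objects. Since $B^{op}\ot B$ is semisimple, it suffices to show that each factor is injective.

For the first $n+1$ factors this is Lemma \ref{indep}, because $E=\sum_sc(B_s^\vee\ot B_s)$. For the last one, the kernel of $A^{[n]}\to\bar A^{\ot_Fn}$ is the subcoalgebra $\sum_i\iota_i(A^{[n-1]})$. By (C2), its simple subcoalgebras belong to degenerate comodules. By (C2) again, it has zero intersection with the sum of the coefficient coalgebras of the non-degenerate ones. We conclude by (C1).

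\underline{Step 2:} The reduced words of length $0$ give the simple comodules of $W_0\simeq H\ot F$. Considering the terms of greatest length in a linear relation, we deduce from Step 1 that the coefficient map is injective on the sum over all reduced words. The corresponding $r(w)$ are non-zero by Lemma \ref{colours}. By (C1), they are simple and pairwise non-isomorphic.

\underline{Step 3:} Let $w$ be any word. By exactness, $[r(w)]$ is the sum of the classes obtained by replacing each entry by its composition factors. A word with simple entries is reduced, or gives $0$, or is shortened by (R2) or (R3). By induction on the length, $[r(w)]$ is a sum of classes of reduced words. Together with (R1), this proves the fusion rules.

\underline{Step 4:} By (R1), the coefficients of all the $r(w)$ span a subalgebra of $W$. It contains $H$ and the coefficients of $r(B,B;V)=V\ot B$ for every $A$-comodule $V$, so it is $W$. By (C3) and Step 3, every simple comodule comes from a reduced word.
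\end{proof}

\begin{exe}
Let $H$ be the algebra of functions on a finite group acting on a finite set $Y$, and let $B=k^Y$. Hopf bimodules of types $(k,B)$ and $(B,B)$ are equivariant vector bundles on $Y$ and $Y\times Y$. So a simple one consists of an orbit and a simple module over its stabilizer.

This covers $S_N^+=S_N$ for $N\le3$, in all characteristics. For $N=3$, the outer letters are the simple $kS_2$-modules. The inner letters are the off-diagonal orbit and, if the characteristic is not $2$, the sign module on the diagonal.
\end{exe}

\subsection{Hopf bimodules for $S_N^+$}

In the rest of this section, $N\ge4$, $H=\mathcal O(S_N^+)$ and $B=k^N$. We determine the letters in every characteristic.

Let $U_1$ be $B$, seen with type $(k,B)$ or $(B,k)$. Let $U_l$ be a tensor product of $l$ such factors with alternating types, and let $U_0$ be $k$ or $B$. There are two versions of each $U_l$, according to the left algebra; the context will determine which one is meant, and over which algebra tensor products are taken. The space $U_l$ has a basis of paths of length $l$ in the star graph with $N$ leaves, where the centre corresponds to $k$ and the leaves to $B$. We declare this basis orthonormal, which identifies $U_l^\vee$ with $U_l$.

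Define $\cup:U_0\to U_2$ by $1\mapsto\sum_ie_i\in B$ and $e_i\mapsto e_i\ot e_i\in B\ot B$. Let $\cap$ be its transpose. The relations \eqref{magic} say that these maps are morphisms. Put
\[
\nabla_l=U_l\Big/\sum\operatorname{im}(\id\ot\cup\ot\id),\qquad Z_l=\bigcap\ker(\id\ot\cap\ot\id)\subset U_l,
\]
and let $L_l$ be the image of $Z_l$ in $\nabla_l$. Note that $Z_l=\nabla_l^*$. Thus $\dim L_l$ is the rank of the bilinear form on $Z_l$.

\begin{prp}\label{letters}
\begin{enumerate}
\item For $a,b\ge1$, $[\nabla_a][\nabla_b]=[\nabla_{a+b}]+[\nabla_{a-1}][\nabla_{b-1}]$.
\item The $L_l$ list the simple Hopf bimodules without repetition. The composition factors of $U_l$, and those of $\nabla_l$, are $L_l$ once and some $L_j$ with $j<l$.
\item In characteristic $0$, $L_l=\nabla_l$.
\end{enumerate}
\end{prp}

\begin{proof}
\underline{Step 1:} The direct sum of all the $\nabla_l$ is the preprojective algebra of the star; this link is taken from \cite{MOV06,Ost08}. By \cite{EE07}, the preprojective algebra of a connected non-Dynkin graph with adjacency matrix $\mathsf C$ has matrix Hilbert series $(1-\mathsf Cz+z^2)^{-1}$ over any field. This applies since $N\ge4$. Consider the sequence
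\begin{equation}\label{koszul}
0\to\nabla_{l-1}\to\nabla_l\ot U_1\to\nabla_{l+1}\to0,
\end{equation}
whose first map is induced by $\id\ot\cup$. It is right exact by definition, hence exact by a dimension count. So $[\nabla_l]=\Pi_l([U_1])$, where $\Pi_0=1$, $\Pi_1=X$ and $\Pi_{l+1}=X\Pi_l-\Pi_{l-1}$. Assertion (1) is the corresponding identity for these Tchebyshev polynomials.

The injectivity in \eqref{koszul} says that $x\mapsto(xe)_e$ is injective from $\nabla_{l-1}$ to $\prod_e\nabla_l$, where $e$ runs over the oriented edges. By symmetry, the same holds for $x\mapsto(ex)_e$.

\underline{Step 2:} For a fixed type, let $\mathcal L_l$ be the span of the coefficients of the $U_j$ with $j\le l$. Since $\cup$ and $\cap$ are morphisms, $c$ induces a map
\[
\gamma_l:\nabla_l\ot_k\nabla_l\to\mathcal L_l/\mathcal L_{l-2}.
\]
We claim that it is injective.

Consider first the type $(k,k)$. Let $H(n)$ be the space of non-commutative polynomials of degree $\le n$ in the $v_{ij}$, modulo those monomial multiples of the relations \eqref{magic} which have degree $\le n$. The leading terms of \eqref{magic} show that the cokernel of $H(n-1)\to H(n)$ is $\nabla_{2n}\ot_k\nabla_{2n}$. Since $\dim\nabla_{2j}=\Pi_{2j}(\sqrt N)$, we get
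\[
\dim H(n)\le\sum_{j\le n}\Pi_{2j}(\sqrt N)^2,
\]
with equality only if the maps $H(j-1)\to H(j)$, $j\le n$, are injective.

The relations have integer coefficients, so $\dim H(n)$ is at least its value for $k=\mathbb C$. By \cite{Ban99}, the tensor powers of degree $\le n$ of the fundamental corepresentation of $S_N^+$ contain inequivalent irreducibles of dimensions $\Pi_{2j}(\sqrt N)$, $j\le n$. So equality holds. As $H$ is the direct limit of the $H(n)$, the claim follows for this type.

For another type, let $z\in\ker\gamma_l$. On each side where $B$ acts, multiply $z$ by an element $e\ot e'$, with $e,e'$ edges. By \eqref{mult}, the result lies in the kernel of $\gamma_{l+1}$ or $\gamma_{l+2}$ of type $(k,k)$, so it vanishes. The tensor squares of the injective maps at the end of Step 1 are injective, so $z=0$.

\underline{Step 3:} As a vector space, $U_l$ is a tensor power of $B$, with one factor for each visit of a path to a leaf. Each map $\id\ot\cap\ot\id$ either multiplies two adjacent factors or sums the coordinates of one factor. So the alternating tensors
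\[
(e_1-e_2)\ot(e_3-e_4)\ot(e_1-e_2)\ot\cdots,\qquad(e_1-e_3)\ot(e_2-e_4)\ot(e_1-e_3)\ot\cdots
\]
lie in $Z_l$. Their pairing is $1$, hence $L_l\ne0$.

The coefficients of $L_l$ are spanned by the $c(\phi,x)$ with $\phi,x\in Z_l$. By Step 2, they span a space of dimension $(\dim L_l)^2$ modulo $\mathcal L_{l-2}$. So $L_l$ is simple by Lemma \ref{indep}, and it occurs in no $U_j$ with $j<l$. On the other hand, $U_l/Z_l$ and $\ker(Z_l\to L_l)$ are subquotients of sums of copies of $U_{l-2}$. The statement on composition factors follows by induction.

Finally, a simple Hopf bimodule of type $(B_1,B_2)$ is a quotient of $B_1\ot X\ot B_2$ for any simple subcomodule $X$. By (C3), $X$ occurs in some $B^{\ot n}=U_{2n}$, so the bimodule occurs in some $U_l$. This proves (2). For (3), $Z_l$ is defined over $\mathbb Q$, where the form is positive definite.
\end{proof}

\subsection{Fusion rules for $A\wr_{*,F}\mathcal O(S_N^+)$}

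Assume now that $A$ is cosemisimple. This includes all compact quantum groups, and all group algebras in any characteristic. Let $A^\circ$ be the sum of the simple subcoalgebras not contained in $F$, so that $A=F\oplus A^\circ$. The $F$-comodules are stable under left and right duals, since the antipode of a cosemisimple Hopf algebra is bijective. By Frobenius reciprocity, $A^\circ$ is therefore an $F$-subbimodule.

Hence $A^{[n]}$ is the direct sum of subcoalgebras $A^{[n]}_J$, $J\subset\{1,\dots,n\}$, having the factor $A^\circ$ in the legs of $J$ and $F$ elsewhere. A comodule $\xi$ over $A^{[n]}_J$ is obtained, by applying maps $\iota_i$, from a unique comodule $\xi^\flat$ over $(A^\circ)^{\ot_F|J|}$; for $J=\emptyset$ this coalgebra is $F$. Cut the interval $[0,2n]$ at the points $2j-1$, $j\in J$, and let $l_0,\dots,l_{|J|}$ be the lengths of the pieces. We put
\[
\omega(\xi)=r(\nabla_{l_0},\dots,\nabla_{l_{|J|}};\xi^\flat),\qquad\lambda(\xi)=r(L_{l_0},\dots,L_{l_{|J|}};\xi^\flat).
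\]
We extend $\omega$ to all $A^{[n]}$-comodules by direct sums.

For an $A^{[n]}$-comodule $\zeta$, the sum of its components with $i\notin J$ has the form $\iota_i(\partial_i\zeta)$; this defines $\partial_i\zeta$. For $\xi$ over $A^{[n]}$, $\eta$ over $A^{[m]}$ and $0\le j<\min(n,m)$, set
\[
\xi\star_0\eta=\xi\boxtimes\eta,\qquad\xi\cdot_j\eta=\mu_{n-j}(\xi\star_j\eta),\qquad\xi\star_{j+1}\eta=\partial_{n-j}(\xi\cdot_j\eta).
\]
These play the roles of concatenation and fusion after $j$ cancellations.

\begin{thm}\label{SN}
Let $N\ge4$, let $A$ be cosemisimple and let $F$ be any Hopf subalgebra. The simple comodules of $A\wr_{*,F}\mathcal O(S_N^+)$ are the $\lambda(\xi)$, $\xi\in\bigsqcup_{n\ge0}\Irr(A^{[n]})$, without repetition. The corresponding classes $[\omega(\xi)]$ form a basis of the Grothendieck ring. For $\xi$ over $A^{[n]}$ and $\eta$ over $A^{[m]}$,
\begin{equation}\label{rule}
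[\omega(\xi)][\omega(\eta)]=\sum_{j=0}^{\min(n,m)}[\omega(\xi\star_j\eta)]+\sum_{j=0}^{\min(n,m)-1}[\omega(\xi\cdot_j\eta)].
\end{equation}
In characteristic $0$, $\omega(\xi)=\lambda(\xi)$. In the compact case, \eqref{rule} is a direct sum decomposition and $\overline{\omega(\xi)}\simeq\omega(\bar\xi)$. Here $\bar\xi$ is the dual of $\xi$ for the map $a_1\ot\dots\ot a_n\mapsto Sa_n\ot\dots\ot Sa_1$.
\end{thm}

\begin{proof}
\underline{Step 1:} The pairs $(n,J)$ with $J\neq\emptyset$ correspond bijectively to the sequences $(l_0,\dots,l_{|J|})$ with odd ends and positive even inner terms. Those with $J=\emptyset$ correspond to single even numbers. So the list of simple comodules follows from Theorem \ref{main} and Proposition \ref{letters}, as does the statement in characteristic $0$.

Give a word with letters $L_{l_i}$ the weight $\sum l_i$. By Proposition \ref{letters} (2), the rewriting procedure never increases the weight. So $[\omega(\xi)]-[\lambda(\xi)]$ is a sum of simple classes of smaller weight, and the $[\omega(\xi)]$ form a basis.

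\underline{Step 2:} Let $\zeta$ be a comodule over $A^{[n+m]}_J$. The point $2n$ divides one piece of $[0,2n+2m]$ into parts of lengths $a$ and $b$. Define $\omega_{n,m}(\zeta)$ like $\omega(\zeta)$, with the letter $\nabla_a\ot\nabla_b$ in place of $\nabla_{a+b}$, and extend by direct sums. By (R1), $\omega(\xi)\ot\omega(\eta)\simeq\omega_{n,m}(\xi\boxtimes\eta)$. Also $\omega_{n,m}=\omega$ if $nm=0$. So \eqref{rule} follows by iteration from
\begin{equation}\label{rec}
[\omega_{n,m}(\zeta)]=[\omega(\zeta)]+[\omega(\mu_n\zeta)]+[\omega_{n-1,m-1}(\partial_n\mu_n\zeta)]\qquad(n,m\ge1).
\end{equation}
We prove \eqref{rec} in three cases, using Proposition \ref{letters} (1).

If $n,n+1\notin J$, then $a,b\ge2$. In this case \eqref{rec} comes from
\[
[\nabla_a][\nabla_b]=[\nabla_{a+b}]+[\nabla_{a+b-2}]+[\nabla_{a-2}][\nabla_{b-2}].
\]

If exactly one of $n,n+1$ lies in $J$, then $\min(a,b)=1$ and $\partial_n\mu_n\zeta=0$. In this case \eqref{rec} comes from $[\nabla_a][\nabla_b]=[\nabla_{a+b}]+[\nabla_{a+b-2}]$.

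If both lie in $J$, then $a=b=1$ and $[\nabla_1][\nabla_1]=[\nabla_2]+[B]$. The term $\nabla_2$ gives $\omega(\zeta)$. To the term $B$ we apply (R2), and we write $\mu_n\zeta=\zeta'\oplus\iota_n\zeta''$ with $\zeta''=\partial_n\mu_n\zeta$. The summand $\zeta'$ gives $\omega(\zeta')$. For the other summand, (R3) merges the two neighbouring letters into $\nabla_{a'}\ot_B\nabla_{b'}$, with $a',b'\ge1$. Its class is $[\nabla_{a'+b'}]+[\nabla_{a'-1}][\nabla_{b'-1}]$, and these two terms give $\omega(\iota_n\zeta'')$ and $\omega_{n-1,m-1}(\zeta'')$. The sum of all the contributions is \eqref{rec}.

\underline{Step 3:} In the compact case, let $\xi$ be simple and let $z\in\xi\boxtimes\bar\xi$ be the canonical vector. The coefficients of $\delta(z)$ are combinations of elements
\[
a_{1(1)}\ot\dots\ot a_{n(1)}\ot Sa_{n(2)}\ot\dots\ot Sa_{1(2)} .
\]
Each successive multiplication of the two middle legs yields a scalar. So $z$ lies in every $\xi\star_j\bar\xi$, and it is invariant in $\xi\star_n\bar\xi$. By \eqref{rule}, $\omega(\xi)\ot\omega(\bar\xi)$ contains the trivial corepresentation. Both factors are irreducible, so they are conjugate.
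\end{proof}

\begin{exe}\label{groups}
Let $A=k\Gamma$ and $F=k\Lambda$. For $n\geq1$, the set $\Irr(A^{[n]})$ is $\Gamma^n$ modulo the relations $(\dots,gh,g',\dots)\sim(\dots,g,hg',\dots)$, $h\in\Lambda$. For $k=\mathbb C$ we recover the description of \cite{Fre18}, and \eqref{lemeux} when $\Lambda$ is trivial. Theorem \ref{SN} shows that the index set and the Grothendieck ring do not depend on $k$.
\end{exe}

\subsection{Dimension formula}

Let $t\ge1$ be the real number with $t+t^{-1}=\sqrt N$. Choose $q\in k^\times$ with $(q+q^{-1})^2=N$ in $k$. Let $\chi_l$ be the character of the simple comodule of highest weight $l$ over $\mathcal O(SL_q(2))$. It is a Laurent polynomial with integer coefficients, given by the Steinberg tensor product theorem.

\begin{prp}
For a simple $A^{[n]}_J$-comodule $\xi$,
\[
\dim\omega(\xi)=\dim\xi\,\prod_i\Pi_{l_i}(\sqrt N).
\]
If $N\ne0$ in $k$, then $\dim\lambda(\xi)=\dim\xi\,\prod_i\chi_{l_i}(t)$.
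\end{prp}

\begin{proof}
For $d$ of type $(B_1,B_2)$, put $\Dim d=\dim d/\sqrt{\dim B_1\dim B_2}$. The group $S_N$ acts on $d$, and permutes transitively the spaces $de_i$, and likewise the $e_id$. So $\dim(d\ot_Bd')=\dim d\,\dim d'/N$, and $\Dim$ is multiplicative. Since $\Dim U_1=\sqrt N$, the first formula follows from \eqref{koszul}.

Suppose that $\kappa=-q-q^{-1}\ne0$. Multiply $\cup:B\to B\ot B$ by $\kappa$, and $\cap:B\to k$ by $\kappa^{-1}$. The conjugate equations still hold, and now $\cap\circ\cup=\kappa$ in both types. The star is not of type ADET. So the main theorem of \cite{Ost08} gives an exact monoidal functor from $\mathcal O(SL_q(2))$-comodules to $(k\oplus B)$-bimodules. It sends the standard comodule $V$, with its duality maps, to the sum of the two versions of $U_1$, with $\cup$ and $\cap$.

The simple comodule of highest weight $l$ is the image of the Weyl module in the $q$-symmetric power. These are obtained from $V^{\ot l}$ just as $Z_l$ and $\nabla_l$ are obtained from $U_l$. By exactness, this simple comodule is sent to the sum of the two versions of $L_l$. Its class is an integer combination of the $[V^{\ot j}]$ with $j\equiv l$ modulo $2$, and $\Dim U_j=(t+t^{-1})^j$. Hence $\Dim L_l=\chi_l(t)$.
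\end{proof}

For instance, let $N=5$ in characteristic $2$. Then $q$ has order $3$ and $\chi_3(t)=t^3+t^{-3}$. For $A=k\Gamma$, $F=k$ and $g\ne e$, the simple comodule $\lambda(g,e)$ has dimension $10$, while $\omega(g,e)$ has dimension $15$.

\section{Applications and counterexamples}

\subsection{Free wreath products of compact groups}

Let $G$ be a compact group with a closed normal subgroup $K$. Put $G^{[0]}=G/K$ and
\[
G^{[n]}=\{(g_1,\dots,g_n)\in G^n:\ g_1K=\dots=g_nK\}.
\]

\begin{crl}\label{classical}
For $N\ge4$, the irreducible corepresentations of $G\wr_{*,G/K}S_N^+$ are indexed by $\bigsqcup_{n\ge0}\Irr(G^{[n]})$. Their fusion rules are given by \eqref{rule}, where
\begin{enumerate}
\item[$\bullet$] $\boxtimes$ is the restriction of the outer tensor product to $G^{[n+m]}$;
\item[$\bullet$] $\mu_i$ is the restriction to the subgroup $\{g_i=g_{i+1}\}$;
\item[$\bullet$] $\partial_i$ takes the vectors fixed by the $i$-th copy of $K$.
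\end{enumerate}
\end{crl}

\begin{proof}
Take $A=\Pol(G)$ and $F=\Pol(G/K)$. For $n\ge1$, $A^{[n]}$ is a quotient Hopf $*$-algebra of $\Pol(G^n)$, and its group of $*$-characters is $G^{[n]}$. So $A^{[n]}=\Pol(G^{[n]})$, and Theorem \ref{SN} applies.
\end{proof}

\begin{exe}
Let $G=S_3$, let $K$ be its subgroup of order $3$, and let $x$ be the irreducible representation of degree $2$. Then $x\boxtimes x=y_+\oplus y_-$, where $y_\pm$ are inequivalent irreducibles of $G^{[2]}=(\mathbb Z/3)^2\rtimes\mathbb Z/2$. Thus
\[
\omega(x)\ot\omega(x)=\omega(y_+)\oplus\omega(y_-)\oplus\omega(x)\oplus\omega(1_G)\oplus\omega(\mathrm{sgn}_G)\oplus1\oplus\mathrm{sgn}.
\]
The concatenation term, which is irreducible in \eqref{lemeux}, splits here.
\end{exe}

\subsection{The fusion rules of $A$ and $F$ do not suffice}

Lemeux \cite{Lem14} asked whether the fusion rules of $\mathbb G\wr_*S_N^+$ can be computed from those of $\mathbb G$. Without amalgamation and for $N\geq 4$, they can \cite{LT16,FP16}. We show that this fails with an amalgam. Call $\omega(\xi)$ \emph{basic} if $\xi\in\Irr(A^{[0]})\sqcup\Irr(A^{[1]})$.

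\begin{prp}\label{notenough}
There are finite groups $G_1,G_2$ with normal subgroups $K_1,K_2$ such that:
\begin{enumerate}
\item a dimension preserving isomorphism between the fusion semirings of $G_1$ and $G_2$ matches $\Irr(G_1/K_1)$ with $\Irr(G_2/K_2)$;
\item for $N\ge4$, no isomorphism between the fusion semirings of the quantum groups $G_i\wr_{*,G_i/K_i}S_N^+$ matches their basic corepresentations.
\end{enumerate}
\end{prp}

\begin{proof}
Mattarei \cite{Mat92} constructed finite groups $G_1,G_2$ with the same character table, such that $K_1=[G_1,G_1]$ is abelian and $K_2=[G_2,G_2]$ is not. The irreducibles of $G_i/K_i$ are those of degree one. This gives (1), and also $|K_1|=|K_2|$.

For a finite group $G$ with a normal subgroup $K$, let $b_n$ be the number of irreducibles contained in tensor products of $n$ basic corepresentations. By \eqref{rule}, these all come from some $G^{[j]}$ with $j\le n$. Conversely, $\omega(x_1\boxtimes\dots\boxtimes x_j)$ is contained in $\omega(x_1)\ot\dots\ot\omega(x_j)$. So $b_n=\sum_{j\le n}|\Irr(G^{[j]})|$ for $n\ge1$.

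The subgroup $K^j$ has index $m=[G:K]$ in $G^{[j]}$. Between these two groups, the restriction or induction of an irreducible has at most $m$ constituents. Therefore
\[
m^{-1}|\Irr(K)|^j\le|\Irr(G^{[j]})|\le m\,|\Irr(K)|^j,
\]
and $b_n^{1/n}\to|\Irr(K)|$. This limit is $|K_1|$ for the first pair, and it is smaller for the second. This proves (2).
\end{proof}

\subsection{Flatness cannot be omitted}

\begin{exe}\label{notflat}
Let $A$ be the free Hopf algebra with bijective antipode on a matrix coalgebra of size at least $2$. It is generated by the entries of the matrices $Y_j$, $j\in\mathbb Z$, of simple comodules, with $Y_{j+1}^t=Y_j^{-1}$. The $Y_j$ with $j\ge0$ generate a proper Hopf subalgebra $F$, see \cite{Sch00}. Take $H=\mathcal O(S_N^+)$ and $B=k^N$, with $N\ge2$.

Whatever commutes with the entries of an invertible matrix also commutes with the entries of its inverse. Moreover, if a matrix over $1\ot W$ is invertible over $B\ot W$, its inverse has entries in $1\ot W$. By descending induction on $j$, the algebra $\rho(A)$ lies in $1\ot W$ and commutes with $1\ot H$. So $W=H\ot A$.

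Choose $j$ such that $Y_j$ is not an $F$-comodule. The word $(B,B;Y_j)$ is reduced. However, $r(B,B;Y_j)=Y_j\ot B$ has the proper subcomodule $Y_j\ot k1$. So Theorem \ref{main} is false for this pair $F\subset A$.
\end{exe}

\begin{thebibliography}{MOV06}

\bibitem[Ban99]{Ban99} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. 314 (1999).

\bibitem[BV09]{BV09} T. Banica and R. Vergnioux, \emph{Fusion rules for quantum reflection groups}, J. Noncommut. Geom. 3 (2009).

\bibitem[Bic04]{Bic04} J. Bichon, \emph{Free wreath product by the quantum permutation group}, Algebr. Represent. Theory 7 (2004).

\bibitem[BR16]{BR16} J. Bichon and S. Riche, \emph{Hopf algebras having a dense big cell}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Chi14]{Chi14} A. Chirvasitu, \emph{Cosemisimple Hopf algebras are faithfully flat over Hopf subalgebras}, Algebra Number Theory 8 (2014).

\bibitem[Coh59]{Coh59} P. M. Cohn, \emph{On the free product of associative rings}, Math. Z. 71 (1959).

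\bibitem[DK94]{DK94} M. Dijkhuizen and T. Koornwinder, \emph{CQG algebras: a direct algebraic approach to compact quantum groups}, Lett. Math. Phys. 32 (1994).

\bibitem[EE07]{EE07} P. Etingof and C.-H. Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. 14 (2007).

\bibitem[FP16]{FP16} P. Fima and L. Pittau, \emph{The free wreath product of a compact quantum group by a quantum automorphism group}, J. Funct. Anal. 271 (2016).

\bibitem[FT25]{FT25} P. Fima and A. Troupel, \emph{Generalized free wreath products and their operator algebras}, arXiv:2504.00596.

\bibitem[Fre18]{Fre18} A. Freslon, \emph{On the representation theory of some noncrossing partition quantum groups}, arXiv:1806.03712.

\bibitem[Fre21]{Fre21} A. Freslon, \emph{Free wreath products with amalgamation}, arXiv:2109.01387.

\bibitem[Lem14]{Lem14} F. Lemeux, \emph{The fusion rules of some free wreath product quantum groups and applications}, J. Funct. Anal. 267 (2014).

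\bibitem[LT16]{LT16} F. Lemeux and P. Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, J. Funct. Anal. 270 (2016).

\bibitem[MOV06]{MOV06} A. Malkin, V. Ostrik and M. Vybornov, \emph{Quiver varieties and Lusztig's algebra}, Adv. Math. 203 (2006).

\bibitem[Mat92]{Mat92} S. Mattarei, \emph{Character tables and metabelian groups}, J. London Math. Soc. (2) 46 (1992).

\bibitem[Ost08]{Ost08} V. Ostrik, \emph{Module categories over representations of $SL_q(2)$ in the non-semisimple case}, Geom. Funct. Anal. 17 (2008).

\bibitem[Qiu26]{Qiu26} Y. Qiu, \emph{Representation category of free wreath product of classical groups}, arXiv:2604.02571.

\bibitem[Sch00]{Sch00} P. Schauenburg, \emph{Faithful flatness over Hopf subalgebras: counterexamples}, Lecture Notes in Pure and Appl. Math. 210, Dekker, 2000.

\bibitem[TW18]{TW18} P. Tarrago and J. Wahl, \emph{Free wreath product quantum groups and standard invariants of subfactors}, Adv. Math. 331 (2018).

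\bibitem[Val20]{Val20} M. Valvekens, \emph{Some remarks on free products of rigid $C^*$-2-categories}, arXiv:2008.12994.

\bibitem[Wan95]{Wan95} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995).

\end{thebibliography}

\end{document}
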